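# UNIFORM LARGE-DIMENSION SCALING OF A RANDOMLY ADVECTED PASSIVE SCALAR AND THE CROSSOVER TOWARD THE BATCHELOR LIMIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a scalar advected by a white-in-time flow, the anomalous exponents are known at large dimensionality $d$ provided that $1/d$ is much smaller than the second-order exponent $\gamma$. We remove this restriction. As $d\to\infty$ with $\gamma d\to s$, the ratio $\zeta_n/\gamma$ converges for every even $n$ to a decay rate $Z_n(s)$ of an explicit diffusion of a simplex. We prove, without expanding in $s$, that $Z_n(s)<n/2$ for all $s$ and all even $n\ge4$. This determines the $1/d$ term of the anomaly uniformly on the whole interval $0<\gamma<2$.

## Introduction

The structure functions $S_n(r)=\langle[\theta(\mathbf r)-\theta(0)]^n\rangle$ of a scalar in a turbulent flow are said to scale anomalously if their exponents $\zeta_n$ differ from $n\zeta_2/2$. In Kraichnan's model [1] the velocity is Gaussian and white in time, and $\zeta_2=\gamma\in(0,2)$ is known exactly. Chertkov, Falkovich, Kolokolov and Lebedev [2] traced the anomaly to zero modes and found
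$$\Delta\equiv2\zeta_2-\zeta_4\simeq\frac{4(2-\gamma)}d\qquad\text{at}\quad 1/d\ll\gamma .\tag{0.1}$$
The formula was extended to all even orders in [3]. The expansion in $\xi=2-\gamma$ was begun in [4] and carried to third order in [5]. The Batchelor limit $\gamma\to0$ at fixed $d$ was treated by singular perturbation theory [6], and orders $n\gg1$ by instantons [7]. On the rigorous side, the steady correlation functions were bounded in [8]. Leading-order anomalous exponents were recently established in [9] for a different, time-independent flow with a small Hurst exponent.

The condition in (0.1) cannot be dropped. One always has $\Delta\le\gamma$, which (0.1) violates at small $\gamma d$ however large $d$ is. Mazzino and Muratore-Ginanneschi [10], who tested (0.1) numerically, pointed out that the expansion parameter is really $1/(\gamma d)$. We know of no treatment of the large-$d$ limit in which this parameter stays finite, and that limit is our subject.

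Fix $n=2m\ge4$. We prove three statements.

**(i)** If $d\to\infty$ and $\gamma d\to s\in(0,\infty)$, then $\zeta_n/\gamma\to Z_n(s)$. Here $Z_n(s)$ is the slowest irreducible decay rate, defined in Sec. 1C, of the operator
$$\mathcal A_s=-\sum_e y_e\,\partial_e+\frac1s\sum_{e,f}\cos^2\vartheta_{ef}\,\partial_e\partial_f .\tag{0.2}$$
The variables $y_e$ are the logarithms of the edge lengths of a simplex with $n$ vertices, $\partial_e=\partial/\partial y_e$, and $\vartheta_{ef}$ is the angle between the edges $e$ and $f$.

**(ii)** The function $Z_n$ is continuous, and $1\le Z_n(s)<m$ for every $s>0$.

**(iii)** For $\gamma d\ge s_0(n)$, uniformly in $0<\gamma<2$,
$$m\gamma-\zeta_n=\frac{n(n-2)(2-\gamma)}{2d}+O\!\left(\frac1{\gamma d^2}\right).\tag{0.3}$$

Together they replace (0.1) by
$$\boxed{\;m\gamma-\zeta_n=\frac{2-\gamma}{2d}\,\Psi_n(\gamma d)+o\!\left(\frac1d\right),\qquad \Psi_n(s)=s\,[m-Z_n(s)],\;}\tag{0.4}$$
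with a remainder uniform in $0<\gamma<2$. The results of [2,3] correspond to the single value $\Psi_n(\infty)=n(n-2)$. For the fourth order we find $0<\Psi_4(s)\le s$ and $\Psi_4(s)=8-208/s+O(s^{-2})$.

Section 1 introduces the model and the variables. Section 2 identifies $\zeta_n/\gamma$ with an eigenvalue. Statements (i) and (ii) are proved in Sec. 3, and (iii) and (0.4) in Sec. 4. Section 5 lists what is left open.

## 1. Formulation of the problem

### A. Basic relations

The scalar obeys $\partial_t\theta+\mathbf u\cdot\nabla\theta=\kappa\triangle\theta+\phi$. The fields $\mathbf u$ and $\phi$ are independent, Gaussian and white in time. Velocity differences have covariance $2\delta(t-t')\mathcal K^{\alpha\beta}(\mathbf r)$, where, in a convenient unit of time,
$$\mathcal K^{\alpha\beta}=\frac{r^{\xi}\,[(d-1+\xi)\delta^{\alpha\beta}-\xi\,\hat r^\alpha\hat r^\beta]}{\gamma d(d-1)},\qquad \xi=2-\gamma .\tag{1.1}$$
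The pumping correlator $\chi(r)$ is smooth and rapidly decreasing, with a strictly positive Fourier transform. We work in the convective interval, setting $\kappa=0$ as in [8].

The relative motion of any number of fluid particles is then the diffusion generated by
$$\mathcal L=-\sum_{i<j}\mathcal K^{\alpha\beta}(\mathbf r_{ij})\nabla_i^\alpha\nabla_j^\beta .\tag{1.2}$$
Any subset of the particles moves by the same law. For one pair, $U=r^\gamma$ has the generator $\partial_U+(\gamma/d)U\partial_U^2$. This is a rescaled squared Bessel process of dimension $2d/\gamma>2$. Hence distinct particles never meet, and
$$\sup e^{t\mathcal L}|\chi|\le C(1+t)^{-d/\gamma}.\tag{1.3}$$

Let $\rho$ be a compactly supported signed measure without atoms, and let $\rho_t$ be its image under the backward flow [11]. One obtains $\rho_t$ as the limit $N\to\infty$ of the signed empirical measure of $N$ particles sampled from $|\rho|$. It is defined up to a translation, which is all we need. The mean of $\rho_t^{\otimes n}$ is $\rho^{\otimes n}$ evolved by (1.2).

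Write $Q_g(\rho)=\iint g(|\mathbf x-\mathbf x'|)\,d\rho\,d\rho'$. At a given velocity, $\theta(\rho)=\int\theta\,d\rho$ is Gaussian. The steady state is thus specified by the usual Lagrangian formula [12]
$$\langle\theta(\rho)^n\rangle=(n-1)!!\,\Big\langle\Big(\int_0^\infty Q_\chi(\rho_t)\,dt\Big)^m\Big\rangle .\tag{1.4}$$
The pair function $f=\int_0^\infty e^{t\mathcal L}\chi\,dt$ satisfies $f(0)-f(r)\asymp r^\gamma$ at small $r$ [1].

Given the motion up to time $t$, the remaining part of the integral in (1.4) has mean $Q_f(\rho_t)\le f(0)|\rho|^2$, where $|\rho|$ now denotes the total variation. Therefore
$$(n-1)!!\,\langle Q_f(\rho_t)^m\rangle\le\langle\theta(\rho)^n\rangle\le C|\rho|^{n-2}Q_f(\rho).\tag{1.5}$$
The left bound is Jensen's inequality. The right one follows by ordering the $m$ times in (1.4) and conditioning successively.

By (1.5), point values of $\theta$ exist as limits of smeared ones, and $cS_2^m\le S_n\le CS_2$. We define $\zeta_n$ as the supremum of those $\zeta$ for which $S_n(r)=O(r^\zeta)$ as $r\to0$. Then
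$$\gamma\le\zeta_n\le m\gamma,\qquad \zeta_n/n\le\zeta_4/4,\tag{1.6}$$
the last relation being Hölder's inequality.

### B. Self-similar variables

As in [2], we describe $n$ points by their distances $r_e$, $e=(ij)$. The link between zero modes and the relaxation of an expanding cluster comes from [13]. We divide all coordinates by $(1+t)^{1/\gamma}$ and put
$$\tau=\ln(1+t),\qquad y_e=\frac{r_e^\gamma-1}\gamma,\qquad\varepsilon=\frac1{\gamma d}.$$
The rescaled motion is homogeneous in $\tau$. Its generator is
$$\mathcal A=\mathcal L-\frac1\gamma\sum_i\mathbf x_i\cdot\nabla_i=-\sum_ey_e\partial_e+\varepsilon\sum_{e,f}b_{ef}\,\partial_e\partial_f .\tag{1.7}$$
For $e=(ij)$ and $f=(kl)$, Eq. (1.1) gives
$$b_{ef}=\frac1{2(r_er_f)^{\xi}}\sum_g\pm\, r_g^\xi\Big\{\mathbf r_e\!\cdot\!\mathbf r_f+\frac\xi{d-1}\big[\mathbf r_e\!\cdot\!\mathbf r_f-(\mathbf r_e\!\cdot\!\hat{\mathbf r}_g)(\mathbf r_f\!\cdot\!\hat{\mathbf r}_g)\big]\Big\}.\tag{1.8}$$
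The sign is plus for $g=(il),(jk)$ and minus for $g=(ik),(jl)$. Terms with coinciding indices are absent.

The matrix $b$ is nonnegative and $b_{ee}=1+\gamma y_e$, so that $|b_{ef}|\le1+2|y|$. It is smooth in $(y,\gamma,1/d)$ wherever all $1+\gamma y_e>0$, including at $\gamma=0$ and $1/d=0$.

Put $w=y/\sqrt\varepsilon$, and let $\Omega$ be the set of $w$ that describe nondegenerate simplices. We consider two kinds of sequences $(\gamma_j,d_j)$ with $d_j\to\infty$. An asterisk marks the limit objects.

**(a)** $\gamma_jd_j\to s\in(0,\infty)$. Then $y_e\to\ln r_e$ and $b_{ef}\to\cos^2\vartheta_{ef}$, so the limit operator is (0.2). It is elliptic on $\Omega_*$, since $\cos^2\vartheta_{ef}$ is the Gram matrix of the independent tensors $\hat{\mathbf r}_e\otimes\hat{\mathbf r}_e$.

**(b)** $\gamma_jd_j\to\infty$. The limit is the Ornstein–Uhlenbeck operator $-w\cdot\partial+b^0\!:\!\partial^2$ on the whole space $\Omega_*=\mathbb R^{n(n-1)/2}$. Here $b^0_{ef}=1,\frac14,0$ for equal, adjacent and disjoint edges. The adjacency matrix of edges is bounded below by $-2$, so $b^0\ge\frac12$.

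In both cases the coefficients converge, with their derivatives, on compact subsets of $\Omega_*$.

The noise in (0.2) is a random linear deformation, as in the Batchelor regime. The drift raises all distances to a power smaller than one, an operation which keeps them Euclidean [14]. A diffusion of Gram matrices with the same noise and another drift occurs in the theory of random neural networks [15].

### C. Irreducible measures

The semigroup $P_\tau$ generated by $\mathcal A$ acts on complex measures on $\Omega$, and we write $T=P_1$. The norm is
$$\|\mu\|=\int V\,d|\mu|,\qquad V=(1+|w|^2)^M,\qquad M\ge m+2 .$$
We call $\mu$ *irreducible* if it is symmetric in the points and annihilates every bounded function that is independent of one of them. Such measures form a closed subspace. It is invariant because subsets of particles move autonomously.

A *charge* is a bounded, compactly supported density $\rho\ne0$ with zero integral, given on $\mathbb R^d$ or on a subspace $\mathbb R^n\subset\mathbb R^d$. The measure $\nu$ induced on the distances by $\rho^{\otimes n}$ is irreducible.

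An eigenmeasure satisfies $\mu P_\tau=e^{-\lambda\tau}\mu$. *We define $Z_n(s)$ as the least value of $\operatorname{Re}\lambda$ over the irreducible eigenmeasures of $\mathcal A_s$.* Section 3A shows that this minimum exists. By (i), it does not depend on $M$.

## 2. Scaling exponents as decay rates

Throughout this section we follow a sequence (a) or (b) and take $j$ large. The estimates of Secs. 2A and 2B are uniform in $j$ and hold for the limit operator too.

### A. Large and flat simplices

Since $\varepsilon$ is bounded and $|b_{ef}|\le1+2\sqrt\varepsilon|w|$, we have
$$\mathcal AV\le-(m+1)V+C,\qquad P_\tau V\le e^{-(m+1)\tau}V+C,\tag{2.1}$$
and likewise for $V^2$. In particular, a process started in a fixed ball leaves the ball $|w|\le R$ before a given time with a probability that tends to zero as $R\to\infty$.

We must also prevent the simplex from flattening. Let $k=n-1$, let $X$ be the $d\times k$ matrix with columns $\mathbf x_i-\mathbf x_n$, and put $\Phi=1/\det G$, where
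$$G_{il}=(X^TX)_{il}=\tfrac12(r_{in}^2+r_{ln}^2-r_{il}^2).$$
Let $H$ be built in the same way from $r^\xi$ instead of $r^2$.

For a velocity increment $\delta X$, put $Y=\delta X\,G^{-1/2}$. Split $Y$ into a part $Y_\perp$ orthogonal to the span of $X$ and a $k\times k$ part $Y_\parallel$, taken in the frame $XG^{-1/2}$. Expanding the determinant to second order gives
$$\mathcal L\Phi=\Phi\,\big\langle2(\operatorname{tr}Y_\parallel)^2+\operatorname{tr}Y_\parallel^2-|Y_\perp|^2\big\rangle .$$
With $A=(d-1+\xi)/[\gamma d(d-1)]$, Eq. (1.1) yields $\langle|Y_\perp|^2\rangle=2A(d-k)\operatorname{tr}G^{-1}H$.

Removing the transverse projector from the velocity spectrum can only increase the covariance. It replaces $\mathcal K^{\alpha\beta}$ by $A'r^\xi\delta^{\alpha\beta}$, with $A'=(d+\xi)/[\gamma d(d-1)]\le2A$. Hence $\langle|Y_\parallel|^2\rangle\le4Ak\operatorname{tr}G^{-1}H$.

For large $d$ we thus have $\mathcal L\Phi\le0$, so the simplex never degenerates. Adding the dilation term of (1.7), we get
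$$\mathcal A\Phi\le\frac2\gamma\Big[k-\Big(1-\frac Cd\Big)\operatorname{tr}G^{-1}H\Big]\Phi .\tag{2.2}$$

In case (a), $(H-G)/\gamma$ converges uniformly on $|w|\le R$ to the matrix $J$ built from $-r^2\ln r$. We use the identity
$$x\ln x=\int_0^\infty\big[e^{-ux}-1+x(1-e^{-u})\big]\frac{du}{u^2}.\tag{2.3}$$
It gives $2J=\int[H_u-(1-e^{-u})G]\,u^{-2}du$, where $H_u$ is built from $1-e^{-ur^2}$.

All the $H_u$ are nonnegative. For $1\le u\le2$ they are bounded below by a positive constant, even for flat simplices, because the Gaussian kernel is strictly positive definite on distinct points. The integrand is bounded near $u=0$, so a short initial interval contributes arbitrarily little. Therefore $J\ge c-CG$, with constants depending on $R$.

We insert this in (2.2) and use $\operatorname{tr}G^{-1}\ge k\Phi^{1/k}$ and the boundedness of $1/(\gamma d)$. The result is
$$\mathcal A\Phi\le C-c\,\Phi^{1+1/k}\qquad\text{at }|w|\le R .\tag{2.4}$$
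This inequality passes to $\mathcal A_s$. Together with (2.1), it shows that the limit diffusion stays in $\Omega_*$.

Let $h(\tau)$ be the mean of $\Phi$ restricted to paths that have not yet left the ball. By Jensen's inequality $h'\le C-ch^{1+1/k}$. Hence $h(\tau)\le C(1+\tau^{-k})$ whatever the initial simplex.

We conclude that *for any $\tau,R_0,\delta>0$ there is a compact $K\subset\Omega_*$ such that, for large $j$ and all starting points with $|w|\le R_0$, the process lies in $K$ at time $\tau$ with probability at least $1-\delta$.* In case (b) this follows from (2.1) alone, with $K$ a ball.

### B. Compactness of the evolution

The next argument is of the kind used in the spectral stability theory of transfer operators [16]. Let $\|\mu\|\le1$, and split $\mu P_\tau$ into three parts.

The first comes from starting points with $|w|>R_0$. By (2.1), its norm is at most $e^{-(m+1)\tau}+\delta$ if $R_0$ is large.

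The second starts in $|w|\le R_0$ and ends outside $K$. For a suitable $K$ its norm is at most $\delta$, by Sec. 2A and the bound on $P_\tau V^2$.

The third starts in $|w|\le R_0$ and ends in $K$. Near $K$ its density solves a uniformly parabolic equation with smooth coefficients and has bounded mass. Interior regularity bounds this density in $C^1(K)$. The third part therefore lies in a norm-compact set that does not depend on $j$.

This has two consequences.

**(A)** *For large $j$, and in the limit, the spectrum of $T$ in $|z|>e^{-m-1/2}$ consists of isolated eigenvalues of finite multiplicity.*

Indeed, $T$ is the sum of a compact operator and one of norm at most $e^{-m-1}+2\delta$. The same conclusion holds on every closed invariant subspace. The semigroup acts on each finite-dimensional eigenspace of $T$, so every such eigenvalue $z$ has an eigenmeasure with $e^{-\lambda}=z$.

**(B)** *Suppose that $\|\mu_j\|=1$, $\|\mu_jT_j-z_j\mu_j\|\to0$ and $z_j\to z$, with $|z|>e^{-m-1}$. Then a subsequence converges in norm to a measure with $\mu T_*=z\mu$.*

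For each integer $l$ we have $\mu_j=z_j^{-l}\mu_jP_l+o(1)$. Thus the $\mu_j$ eventually lie within $|z|^{-l}(e^{-(m+1)l}+3\delta)$ of a fixed compact set. This distance can be made arbitrarily small, so the sequence is relatively compact.

The limit equation follows from the weak convergence of the diffusions. That convergence holds because the coefficients converge locally and the limit process stays in $\Omega_*$ [17]. Irreducibility of the $\mu_j$ is inherited by the limit.

### C. Exponent of the structure function

Now fix $(\gamma,d)$ for which (A) holds and $d>m\gamma$. Let $E$ be the closed span of the measures $\nu P_\tau$ generated by charges. Let $e^{-Z}$ be the spectral radius of $T$ on $E$. We show that

$$\zeta_n=\gamma Z,\qquad\textit{and }E\textit{ contains an eigenmeasure with }\operatorname{Re}\lambda=Z.\tag{2.5}$$

Put $F_0=y_{12}y_{34}\cdots y_{n-1,n}$. Then $(\nu P_\tau)(F_0)$ is the $m$th moment of $Q_y$ for the evolved and rescaled charge. This variable is nonpositive, since $r^\gamma$ is conditionally negative definite. Its mean is $e^{-\tau}Q_y(\rho)\ne0$, since $\mathcal Ay_e=-y_e$. Thus $|(\nu P_\tau)(F_0)|\ge ce^{-m\tau}$. It follows that $Z\le m$, and (A) provides the eigenmeasure.

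To prove $\zeta_n\ge\gamma Z$, take $0<Z'<Z$ and a charge of diameter $\ell\le1$ with $|\rho|\le2$. Dilation by $1/\ell$ gives a measure $\nu$ of bounded norm, because $y_e\ge-1/\gamma$. After time $t/2$, the total variation of the evolved measure on distances is therefore at most $C(\ell^\gamma/t)^{Z'}$. Applying (1.3) to the second half of the time interval, we obtain
$$\langle Q_\chi(\rho_t)^m\rangle\le C(\ell^\gamma/t)^{Z'}(1+t)^{-d/\gamma}.$$
The $m$th root of this bound is integrable in $t$, since $Z'<m<d/\gamma$. Minkowski's inequality in (1.4) gives $\langle\theta(\rho)^n\rangle\le C\ell^{\gamma Z'}$. Smeared dipoles then give $S_n(r)\le Cr^{\gamma Z'}$.

For the converse, let $F$ be an isometry-invariant function whose Fourier transform in the relative coordinates is bounded and compactly supported. For a large enough ball $B$,
$$|\rho_t^{\otimes n}(F)|\le C\Big(\int_B|\hat\rho_t|^2\Big)^m\le CQ_f(\rho_t)^m .\tag{2.6}$$
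The first step is the Cauchy–Schwarz inequality. For the second, note that every $e^{t\mathcal L}\chi$ is positive definite. At small $t$ its Fourier transform is bounded below on $B$, because $\|e^{t\mathcal L}\chi-\chi\|_{L^1}\le t\|\mathcal L\chi\|_{L^1}$.

Take $\zeta<\zeta_n$ and contract a given charge by the factor $\ell=e^{-\tau/\gamma}$. It becomes a superposition of dipoles of length $O(\ell)$, so $\langle\theta(\rho)^n\rangle=O(\ell^\zeta)$. By scaling, evolving it for the time $t=1-e^{-\tau}$ produces $\nu P_\tau$. Equations (1.5) and (2.6) give
$$(\nu P_\tau)(F)=O(e^{-\tau\zeta/\gamma}).$$
These functions $F$ separate measures, so $\nu(z-T)^{-1}$ has no poles in $|z|>e^{-\zeta/\gamma}$. The corresponding spectral projections vanish on all of $E$. Hence $Z\ge\zeta/\gamma$, which completes the proof of (2.5).

## 3. Crossover at finite $\gamma d$

### A. Limit of the exponents

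Take a sequence (a). By (1.6) we may pass to a subsequence along which $\zeta_n/\gamma\to Z_\infty\in[1,m]$. By (B), the eigenmeasures (2.5) yield an irreducible eigenmeasure of $T_*$ with $|z|=e^{-Z_\infty}$. By (A), the minimum defining $Z_n(s)$ then exists, and $Z_n(s)\le Z_\infty$.

Suppose that the inequality is strict. Choose $\sigma$ between the two numbers so that $T_*$ has no eigenvalue on the circle $|z|=e^{-\sigma}$. For large $j$, the spectrum of $T_j$ on $E_j$ lies inside this circle. The resolvents on $E_j$ are bounded on the circle uniformly in $j$, since otherwise (B) would produce an eigenvalue of $T_*$ there.

Fix a charge on $\mathbb R^n$. The measures $\nu_j$ it induces have bounded norms and converge weakly to $\nu$. Cauchy's formula gives $\|\nu_jT_j^l\|\le Ce^{-\sigma l}$, and in the limit $\|\nu T_*^l\|\le Ce^{-\sigma l}$.

The spectral projection of $T_*$ onto $|z|>e^{-\sigma}$ thus annihilates every such $\nu$. Section 3B shows that these measures span a dense set among the irreducible measures with a density. By ellipticity, the eigenmeasure defining $Z_n(s)$ has a density. The projection would annihilate it too, which is impossible. This proves (i).

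Since (i) holds along every sequence, $Z_n$ is continuous and the convergence is uniform on compact intervals of $s$. Also, (1.6) gives $1\le Z_n\le m$ and $Z_n\le mZ_4/2$.

### B. Completeness of the charges

Here $y_e=\ln r_e$, and the simplices are placed in $\mathbb R^n$. Let $F$ be a symmetric function of the distances, with $|F|\le V$, that annihilates $\rho^{\otimes n}$ for every charge. By the Hahn–Banach theorem it suffices to show that $\mu(F)=0$ for every irreducible $\mu$ with a density.

Let $h_R$ be the uniform probability density on the ball of radius $R$. By polarization, $F$ annihilates any product of $n$ different charges. Taking them of the form $g_i-h_1\int g_i$ with arbitrary $g_i$, we obtain almost everywhere
$$F=\sum_{I\subsetneq\{1,\dots,n\}}\pm F_I .$$
Here $F_I$ is $F$ averaged with $h_1$ over each point outside $I$. It depends only on the points in $I$, and
$$|F_I|\le C\big[V+\ln^{2M}(2+\max_i|\mathbf x_i|)\big].$$

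Lift $\mu$ to an isometry-invariant density $\mu(\mathbf x)$ on $(\mathbb R^n)^n$, so that $\mu(F)=\int F\,h_R(\mathbf x_1)\mu(\mathbf x)\,d\mathbf x$ for every $R$. Irreducibility means that the integral of $\mu(\mathbf x)$ over any one point vanishes.

The constant term $F_\emptyset$ contributes nothing. In any other term, replace $h_R(\mathbf x_1)$ by $h_R(\mathbf x_i)$ with some $i\in I$. The term then vanishes on integration over a point outside $I$. If $D$ is the diameter of the simplex, the error of the replacement is at most
$$C\int\big[V+\ln^{2M}(2+R+D)\big]\min(1,D/R)\,d|\mu| .$$
The integrand is bounded by $CV$ and tends to zero as $R\to\infty$. Hence $\mu(F)=0$.

### C. Strict anomaly at every $s$

To finish (ii), it is enough to show that $Z_4(s)<2$. We assume $Z_4(s)=2$ and derive a contradiction from positivity. Put
$$\alpha=y_{12},\qquad\beta=y_{34},\qquad g=\mathbf r_{12}\cdot\mathbf r_{34},\qquad\omega=\cos\vartheta_{12,34}=ge^{-\alpha-\beta}.$$

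We first need two identities. Let $N=\sum\cos^2\vartheta_{ef}\,\partial_e\partial_f$ and $(F,F')=\sum\cos^2\vartheta_{ef}\,\partial_eF\,\partial_fF'$. Since $2g=r_{14}^2+r_{23}^2-r_{13}^2-r_{24}^2$, one finds
$$Ng=4g,\qquad(g,g)=2(r_{12}^2r_{34}^2+g^2),\qquad(g,\alpha)=(g,\beta)=2g,\qquad(\alpha,\beta)=\omega^2 .$$
It follows that $N\omega^2=4-12\omega^2+8\omega^4$ and $(\omega^2,\alpha)=(\omega^2,\beta)=2\omega^2(1-\omega^2)$.

For polynomials $p(\alpha)$ and $q(\beta)$, write $\tilde p=2p-p'$ and $\tilde q=2q-q'$. Then
$$\mathcal A_s(\alpha\beta)=-2\alpha\beta+2\varepsilon\omega^2,\tag{3.1}$$
$$\begin{aligned}\mathcal A_s(\omega^2pq)={}&Wpq+4\varepsilon pq+2\varepsilon\omega^4\tilde p\tilde q+\omega^2(\alpha\tilde pq+\beta p\tilde q)\\&+\varepsilon\omega^2(p''q+pq''+4p'q+4pq'-12pq).\end{aligned}\tag{3.2}$$
The function $W$ arises from the drift acting on $g$. By (2.3),
$$W=\int_0^\infty\big[W_u-2(1-e^{-u})\omega^2\big]\frac{du}{u^2},\tag{3.3}$$
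$$W_u=\frac{\omega}{r_{12}r_{34}}\Big(e^{-ur_{13}^2}+e^{-ur_{24}^2}-e^{-ur_{14}^2}-e^{-ur_{23}^2}\Big).$$
We have $|W_u|\le2\min(u,1/r_{12}r_{34})$. For $u<1$ the square bracket in (3.3) is also $O(u^2(1+D^2))$. The integral therefore converges absolutely, with a bound $C(1+|y|)$.

Each of the kernels $1,\omega^2,\omega^4,W_u$ is the scalar product of a vector attached to the pair $(12)$ with the same vector attached to $(34)$. For $W_u$, this is so because the expression in parentheses is the covariance of increments of a Gaussian field.

Let $k$ be one of these kernels. Fix a charge on $\mathbb R^4$ and put $\mu_\tau=\nu P_\tau$. At finite $d$, the quantity $\mu_\tau(k\,p(\alpha)p(\beta))$ is a mean squared norm for every bounded continuous $p$. We pass to the limit (a), and then to real polynomials by truncation:
$$\mu_\tau\big(k\,p(\alpha)p(\beta)\big)\ge0 .\tag{3.4}$$
In particular, (3.1) gives $\mu_\tau(\alpha\beta)\ge e^{-2\tau}\nu(\alpha\beta)$. Here $\nu(\alpha\beta)=Q_{\ln r}(\rho)^2>0$.

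Under our assumption, the transform
$$\hat\mu_\lambda=\int_0^\infty e^{\lambda\tau}\mu_\tau\,d\tau=\Big(\int_0^1e^{\lambda\tau}\mu_\tau\,d\tau\Big)(1-e^\lambda T)^{-1}$$
converges for $\lambda<2$. By (A) it is meromorphic near $\lambda=2$. Both facts hold for every $M$, so its Laurent coefficients are measures with all moments finite.

Let $\mathcal T$ be the span of the products $p(\alpha)q(\beta)$ multiplied by $1,\omega^2,\omega^4,W$ or $W_u$. Let $l$ be the highest order of the pole of $\hat\mu_\lambda(F)$ at $\lambda=2$ over all $F\in\mathcal T$. The choice $F=\alpha\beta$ shows that $l\ge1$. The functional
$$\mu(F)=\lim_{\lambda\uparrow2}(2-\lambda)^l\hat\mu_\lambda(F)$$
is not identically zero on $\mathcal T$. It is given by one of the Laurent coefficients, and it satisfies (3.4). Since $\hat\mu_\lambda(\mathcal A_sF+\lambda F)=-\nu(F)$, it also satisfies $\mu(\mathcal A_sF)=-2\mu(F)$ for the functions in (3.1) and (3.2).

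We claim that $\mu(\omega^2p(\alpha)p(\beta))=0$ for every polynomial $p$. For constants this follows from (3.1). Suppose that it holds up to degree $i$, and let $\deg p\le i$.

By (3.4) and the Cauchy–Schwarz inequality, $\mu(\omega^2pq)=0$ for every $q$, and the same holds with the two pairs exchanged. Apply $\mu$ to (3.2) with $q=p$. Every term proportional to $\omega^2$ has a factor of degree at most $i$ and drops out. What remains is
$$0=\int_0^\infty\mu(W_u\,pp)\frac{du}{u^2}+4\varepsilon\,\mu(pp)+2\varepsilon\,\mu(\omega^4\tilde p\tilde p).$$
All three terms are nonnegative, so all vanish. The first integrand is continuous, so it vanishes for every $u$.

The map $p\mapsto\tilde p$ is a bijection of the polynomials of degree at most $i$. Using Cauchy–Schwarz again, we see that $\mu$ annihilates $pq$ times any of $1,\omega^2,\omega^4,W_u,W$, for arbitrary $q$.

Now apply $\mu$ to (3.2) with arbitrary $q$. Only one term survives, and it gives $\mu(\omega^2\alpha\tilde p\,q)=0$. The polynomial $\alpha\tilde p$ reaches degree $i+1$, which completes the induction.

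The induction has also shown that $\mu$ vanishes on all of $\mathcal T$. This contradicts the choice of $l$. Hence $Z_4(s)<2$, and (ii) is proved.

## 4. Large values of $\gamma d$

### A. Uniform first order

Take a sequence (b) and the eigenmeasures (2.5), normalized to unit norm. By (B), a subsequence converges to an irreducible measure $\mu_*$ with $\mu_*T_*=z\mu_*$ and $|z|\ge e^{-m}$.

We claim that $\mu_*$ does not annihilate $w_{12}w_{34}\cdots w_{n-1,n}$. An irreducible measure annihilates every monomial whose edges miss a point. In degrees up to $m$, only the complete pairings remain, and by symmetry they all have the same integral. If that integral were zero, $\mu_*$ would annihilate all polynomials of degree at most $m$.

For a smooth compactly supported $F$, the derivatives of order $m+1$ of the Ornstein–Uhlenbeck average $P_\tau F$ are $O(e^{-(m+1)\tau})$. Taylor's formula would then give $z^l\mu_*(F)=O(e^{-(m+1)l})$, and so $\mu_*=0$. This proves the claim.

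The sequence was arbitrary. Therefore (2.5) holds whenever $\gamma d\ge s_0$, and its eigenmeasure can be normalized so that, uniformly in $\gamma$,
$$\mu(F_0)=1,\qquad\int|y|^k\,d|\mu|\le C\varepsilon^{(k-m)/2}\quad(k\le2M).\tag{4.1}$$

For a monomial $F$ of degree $k\le 2M$ in $y$, the eigenvalue equation reads
$$(k-\lambda)\,\mu(F)=\varepsilon\,\mu(b\!:\!\partial^2F).\tag{4.2}$$
The Taylor remainders of $b$ obey their usual bounds for all $y$, uniformly in $\gamma$ and $d$, because $|b_{ef}|\le1+2|y|$.

Taking $k=m+1$ in (4.2) and using $\operatorname{Re}\lambda\le m$, we see that the moments of that degree are $O(\varepsilon)$. By (4.1), terms of order $|y|^{m+2}$ also contribute $O(\varepsilon)$. In the equation for $F_0$, only the quadratic part of $b$ for disjoint edges therefore matters at leading order.

Put $D_k=y_{14}^k+y_{23}^k-y_{13}^k-y_{24}^k$. By (1.8), the quadratic part of $b_{12,34}$ is $\frac12\xi D_1^2+O(1/d)$, and $1/d\le2\varepsilon$. The square $D_1^2$ contains two pairings, each with coefficient 2. There are $m(m-1)$ ordered pairs of edges in $F_0$, so
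$$m-\lambda=2m(m-1)\,\xi\varepsilon+O(\varepsilon^2).$$
Multiplying the real part by $\gamma$ gives (0.3), which proves (iii).

### B. Fourth-order correlation function

The slope of the crossover function requires one more order. For $n=4$, Eq. (4.2) reads $2-\lambda=2\varepsilon\,\mu(b_{12,34})$. Equations (4.1) and (4.2) show that the moments of degrees five and six are $O(\varepsilon^2)$.

For degrees three and four, we need $b$ to first order in $y$ at $1/d=0$:
$$b_{12,12}=1+\gamma y_{12},\qquad b_{12,13}\simeq\tfrac14\big[1+2y_{12}+2y_{13}-(2+\xi)y_{23}\big],\qquad b_{12,34}\simeq0 .$$
Substituting in (4.2), we obtain the following values, up to $O(\varepsilon)$.

| $F$ | $\mu(F)/\varepsilon$ |
|---|---|
| $y_{12}^2y_{34}$ | $2\gamma$ |
| $y_{12}y_{23}y_{34}$ | $2$ |
| $y_{12}y_{13}y_{14}$ | $-\frac32(2+\xi)$ |
| $y_{12}^3y_{34}$ | $3$ |
| $y_{12}y_{23}^2y_{34}$ | $1$ |
| $y_{12}^2y_{23}y_{34}$ | $\frac12$ |
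| $y_{12}y_{13}y_{23}y_{34}$ | $\frac14$ |
| $y_{12}^2y_{34}^2$, $\;y_{12}^2y_{13}y_{14}$, $\;y_{12}y_{23}y_{34}y_{14}$ | $0$ |

Up to relabeling, these are all the monomials of degrees three and four that involve every point.

Put $B_k=y_{12}^k+y_{34}^k$. At $1/d=0$, the expansion of (1.8) through fourth order is
$$\begin{aligned}\frac2\xi\,b_{12,34}\simeq{}&D_1^2+\Big(\xi-\frac\gamma2\Big)D_1D_2-\xi B_1D_1^2+\frac{\xi(\xi-\gamma)}4D_2^2+\frac{(\xi-\gamma)^2}3D_1D_3\\&-\xi\Big(\xi-\frac\gamma2\Big)B_1D_1D_2+\xi B_2D_1^2+\xi^2y_{12}y_{34}D_1^2 .\end{aligned}$$
The first product has moment 4. By the table, the other seven have moments equal to $\varepsilon$ times
$$8\gamma,\quad40+12\xi,\quad0,\quad12,\quad4,\quad8,\quad2,$$
in the order written. With $\gamma=2-\xi$, the total is $4-\varepsilon\xi(28+12\xi)$.

In the part of (1.8) proportional to $1/(d-1)$, only the quadratic terms are needed. The products $\mathbf r_e\cdot\mathbf r_f$ contribute $4\xi$, in units of $\xi/2d$. The projections on $\hat{\mathbf r}_g$ give four equal terms. Their sum has the same moment as
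$$-(r_{12}r_{34})^{-\xi}\,r_{14}^{-\gamma}\,(r_{12}^2+r_{14}^2-r_{24}^2)(r_{34}^2+r_{14}^2-r_{13}^2).$$
The pairings $y_{12}y_{34}$ and $y_{13}y_{24}$ enter this expression with coefficients $-\gamma^2$ and $-4$, and the third pairing is absent.

Collecting the terms, we find, uniformly for $\gamma d\ge s_0$,
$$\Delta=\frac{4\xi}d-\frac{4\xi^2(7+3\xi)}{\gamma d^2}-\frac{\xi(4+\gamma^2-4\xi)}{d^2}+O\!\left(\frac1{\gamma^2d^3}\right).\tag{4.3}$$

There is an independent check. At small $\xi$, the coefficient of $-1/d^2$ in (4.3) is $8\xi+6\xi^2+14\xi^3+\dots$. The three-loop calculation of [5], Eq. (16) of the first paper, gives $8\xi+6\xi^2+13.999\,\xi^3$.

Letting $\gamma\to0$ in (4.3) at fixed $s$, we obtain
$$Z_4(s)=2-\frac8s+\frac{208}{s^2}+O(s^{-3}).\tag{4.4}$$

### C. Matching of the regimes

It remains to prove (0.4). We must show that
$$\mathcal R=d\,(m\gamma-\zeta_n)-(1-\gamma/2)\,\Psi_n(\gamma d)$$
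tends to zero uniformly in $\gamma$ as $d\to\infty$.

For $\gamma d\le s_1$, both terms lie between $0$ and $ms_1$, by (1.6) and (ii).

Taking the limit (a) in (0.3) gives $\Psi_n(s)=n(n-2)+O(1/s)$. For $\gamma d\ge s_2\ge s_0$, we therefore have $\mathcal R=O(1/s_2)$.

For $s_1\le\gamma d\le s_2$, the exponent $\gamma$ tends to zero, and $\mathcal R\to0$ uniformly by Sec. 3A. Choosing $s_1$ small and $s_2$ large proves (0.4).

The uniformity of (4.3) also locates the maximum of the anomaly on the perturbative side. At small $\gamma$ and large $\gamma d$ it gives $d\,\Delta\simeq8-4\gamma-208/(\gamma d)$. For a large fixed $s_2$, the supremum of $\Delta$ over $s_2/d\le\gamma<2$ is therefore approached at $\gamma\simeq(52/d)^{1/2}$. It equals
$$\frac8d-\frac{16\sqrt{13}+o(1)}{d^{3/2}} .$$

## 5. Possible generalizations

We have not found $Z_n(s)$ in closed form. At intermediate $s$ it is determined by the eigenvalue problem for (0.2), which for $n=4$ involves six variables and one parameter. We have not shown that $\Psi_4$ is monotonic, or that it stays below 8.

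The limit of $Z_n(s)$ as $s\to0$ is also left open. For $\gamma d\ll1$, Eq. (0.4) gives the anomaly with absolute error $o(1/d)$, but it does not give the ratio $\Delta/\gamma$. That ratio presumably requires the analysis of nearly collinear configurations begun in [6].

Odd orders and anisotropic sectors are not covered, since our proofs use the positivity of even moments and the reduction to distances.

## 6. Conclusion

At order $1/d$, the even anomalous exponents are given on the whole interval $0<\gamma<2$ by (0.4). The formula of [2,3] is its limit at $\gamma d\to\infty$, with the uniform error bound (0.3). When $\gamma d$ is finite, the anomaly is a finite fraction of the normal exponent. That fraction is determined by the diffusion (0.2) and is strictly positive at every value of $\gamma d$.

By (4.4), the first correction to (0.1) at small $\gamma$ has relative size $26/(\gamma d)$. The Richardson–Kolmogorov case $d=3$, $\gamma=2/3$ has $\gamma d=2$. This is consistent with the observation in [2] that the first-order formula greatly overestimates the anomaly there.
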